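\documentclass{amsart}
\usepackage{a4wide,amsmath,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\setenumerate{label=(\arabic*),itemsep=3pt,topsep=3pt,leftmargin=*}

\theoremstyle{plain}
\newtheorem{introthm}{Theorem}
\newtheorem{introprop}[introthm]{Proposition}
\renewcommand{\theintrothm}{\Alph{introthm}}
\swapnumbers
\numberwithin{equation}{subsection}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{construction}[equation]{Construction}
\newtheorem{example}[equation]{Example}
\newtheorem{observation}[equation]{Observation}
\newtheorem{remark}[equation]{Remark}

\newcommand{\op}{\mathrm{op}}
\newcommand{\coop}{(1,2)\text{-}\mathrm{op}}
\newcommand{\lax}{\mathrm{lax}}
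\newcommand{\opl}{\mathrm{opl}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\tCat}{\mathbf{Cat}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\tFun}{\mathbf{Fun}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Un}{\mathrm{Un}}
\newcommand{\Unct}{\mathrm{Un}^{\mathrm{ct}}}
\newcommand{\Uncc}{\mathrm{Un}^{\mathrm{cc}}}
\newcommand{\Cyl}{\mathrm{Cyl}}
\newcommand{\tCyl}{\mathbf{Cyl}}
\newcommand{\tP}{\mathbf{P}}
\newcommand{\tAlg}{\mathbf{Alg}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Mon}{\mathbf{MonCat}_{\OO}}
\newcommand{\To}{\Rightarrow}
\DeclareMathOperator*{\colim}{colim}

\title[Partial mates and doctrinal adjunction]{Partial mates, signed Gray tensor products\\ and doctrinal adjunction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
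The mate correspondence identifies lax transformations all of whose components are right adjoints with oplax transformations all of whose components are left adjoints. We show that, for functors between arbitrary $(\infty,2)$-categories, one can pass to adjoints at any set of components, without assuming anything about the others. The same holds, one sort at a time, for morphisms of algebras over many-sorted monads and coloured $\infty$-operads. It fails in general for operations with several outputs, and we determine exactly which string diagrams obstruct it.

The main tool is a version of the Gray tensor product that depends on a choice of sign for each object, together with a fibrational description of the functors out of it.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Our aim is to free the calculus of mates from the requirement that adjoints be taken at all objects simultaneously. Consider functors $F,G\colon B\to X$ of $2$-categories and a lax transformation with components $g_b\colon F(b)\to G(b)$. For a morphism $\beta\colon b\to b'$ put $h=F(\beta)$, $k=G(\beta)$, $g=g_b$ and $g'=g_{b'}$. If $g$ has a left adjoint $f$, or $g'$ has a left adjoint $f'$, then the naturality cell can be rewritten in terms of these adjoints. Calling an object \emph{negative} if its component has been replaced and \emph{positive} otherwise, we obtain four kinds of cells:
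\begin{equation}\tag{$*$}\label{table}
\begin{array}{c|cc}
 & b'\text{ positive} & b'\text{ negative}\\ \hline
b\text{ positive} & kg\To g'h & f'kg\To h\\
b\text{ negative} & k\To g'hf & f'k\To hf.
\end{array}
\end{equation}
The last one is the mate in the sense of Kelly and Street \cite{KS}, and we call the two off-diagonal ones \emph{partial mates}. Cells of these four kinds can be pasted without using any adjunction. For instance, $f'kg\To h$ and $k'\To g''h'f'$ combine to
\[k'kg\To g''h'f'kg\To g''h'h.\]
Every \emph{signing} $\sigma$ of $B$, that is, every labelling of its equivalence classes of objects by $+$ and $-$, therefore has its own notion of \emph{mixed transformation}. Such a transformation has components $F(b)\to G(b)$ at positive objects, components $G(b)\to F(b)$ at negative objects, and cells as in \eqref{table} that are compatible with composition. We shall organise these into $(\infty,2)$-categories and show that a sign can be changed as soon as the component at that object has an adjoint.

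For two signings $\sigma$ and $\tau$, a superscript $\sigma|\tau$ will indicate that we keep only those $\sigma$-mixed morphisms whose components have a left adjoint wherever $(\sigma,\tau)=(+,-)$ and a right adjoint wherever $(\sigma,\tau)=(-,+)$. We keep all objects and all $2$-morphisms. Nothing is required where $\sigma$ and $\tau$ agree.

\subsection*{Mixed monoidal functors}
We begin with a concrete case. Let $g\colon C\to D$ be a lax monoidal functor, not necessarily an adjoint, and let $M$ and $N$ be left modules over $C$ and $D$. A lax linear functor $r\colon M\to N$ comes with coherent maps $g(c)\otimes r(m)\to r(c\otimes m)$. If $r$ has a left adjoint $f$, their partial mates are the projection maps
\[f(g(c)\otimes n)\longrightarrow c\otimes f(n).\]
The pair $(g,f)$ is neither lax nor oplax, and its two functors point in opposite directions. It is a mixed morphism for the operad of left modules, with the algebra colour positive and the module colour negative.

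\begin{introprop}\label{propA}
Let $\OO$ be an $\infty$-operad. For every signing $\sigma$ of its colours there is an $(\infty,2)$-category $\Mon^\sigma$ of $\OO$-monoidal $\infty$-categories and $\sigma$-mixed monoidal functors. The constant signings give $\Mon^\lax$ and $(\Mon^\opl)^{\coop}$, and for any two signings partial mates give an equivalence
\[\Mon^{\sigma|\tau}\simeq\Mon^{\tau|\sigma}.\]
\end{introprop}

For $\sigma=+$ and $\tau=-$ this is the theorem on monoidal adjunctions of Haugseng, Hebestreit, Linskens and Nuiten \cite[Corollary C]{HHLN}, which requires adjoints at every colour.

\subsection*{The calculus of partial mates}
The main theorem of \cite{HHLN}, in its straightened form \cite[Theorem B, Corollary F]{HHLN}, is an equivalence
\[\tFun^{\lax,\mathrm R}(B,X)\simeq\tFun^{\opl,\mathrm L}(B,X)^{\coop}\]
between lax transformations consisting of right adjoints and oplax transformations consisting of left adjoints, for $B$ an $\infty$-category and $X=\tCat$. Abell\'an, Gagna and Haugseng have since proved it for all $(\infty,2)$-categories $B$ and $X$ \cite[Theorem C]{AGH}; related statements appear in \cite[Lemma B.5.7]{AMR} and \cite[Chapter 12]{GR}. Their theorem is the case $\sigma=+$, $\tau=-$ of our main result.

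\begin{introthm}\label{thmB}
Let $B$ and $X$ be $(\infty,2)$-categories. For every signing $\sigma$ of $B$, the functors $B\to X$ and the $\sigma$-mixed transformations between them form an $(\infty,2)$-category $\tFun^\sigma(B,X)$, natural in $(B,\sigma)$ and $X$, with the following properties.
\begin{enumerate}
\item There are natural equivalences
\[\tFun^+(B,X)\simeq\tFun^\lax(B,X),\qquad \tFun^-(B,X)\simeq\tFun^\opl(B,X)^{\coop}.\]
\item For any two signings there is a natural equivalence of $(\infty,2)$-categories
\[\tFun^{\sigma|\tau}(B,X)\simeq\tFun^{\tau|\sigma}(B,X).\]
It is the identity on objects, replaces the components at which $\sigma$ and $\tau$ differ by their adjoints, keeps the other components, and takes the corresponding partial mates of all cells.
\item If $X\to Y$ is locally fully faithful, then so is $\tFun^\sigma(B,X)\to\tFun^\sigma(B,Y)$. On each mapping $\infty$-category its essential image consists of the transformations whose components come from $X$.
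\end{enumerate}
\end{introthm}

These properties determine the $\infty$-categories of mixed transformations; see Remark \ref{rmk:forced}. They also have a consequence that mentions only lax transformations. Suppose that we enlarge $X$ to $Y$, locally fully faithfully, so that its morphisms acquire right adjoints, as one enlarges functors to profunctors. Then the lax transformations whose components are old morphisms at some objects and right adjoints of old morphisms at the others do not depend on $Y$.

The corresponding statement for algebras refines Kelly's doctrinal adjunction \cite{Kelly}.

\begin{introthm}\label{thmC}
Consider either the algebras for an arbitrary monad on a product $\prod_{s\in S}X_s$ of $(\infty,2)$-categories, or the algebras for an $\infty$-operad in a symmetric monoidal $(\infty,2)$-category, where $S$ is the set of equivalence classes of colours. For every $\sigma\colon S\to\{+,-\}$ there is an $(\infty,2)$-category $\tAlg^\sigma$ of algebras and $\sigma$-mixed morphisms, and the three assertions of Theorem \ref{thmB} hold for it. In particular $\tAlg^{\sigma|\tau}\simeq\tAlg^{\tau|\sigma}$.
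\end{introthm}

The precise statement is Theorem \ref{thm:doctrine}. Its case of constant signings can also be extracted from \cite{AGH} by passing to sections, so the new content lies in the other signings.

\subsection*{Unstraightening mixed transformations}
A string of $m$ lax transformations is a functor out of the Gray tensor product $[m]\boxtimes B$. We define mixed transformations by means of a \emph{signed Gray tensor product} $[m]\boxtimes_\sigma B$, in which the copies of $[m]$ at negative objects are reversed. The following theorem places the functors out of all these tensor products in a single space.

\begin{introthm}\label{thmD}
Functors $[m]\boxtimes_\sigma B\to X$ correspond naturally to those functors
\[B\longrightarrow\tFun(X^\op,\tCat_{/[m]^\op})\]
that send each positive object to the cartesian unstraightening, and each negative object to the cocartesian unstraightening, of a string of representable presheaves.
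\end{introthm}

In this description a sign is only a condition on an object, and an object can satisfy both conditions at once. This happens exactly when the relevant adjoints exist, and Theorem \ref{thmB}(2) follows.

Several ingredients of this argument come from earlier work. Encoding adjunctions by functors that are both cartesian and cocartesian fibrations is the method of \cite[Section 5.2.2]{HTT} and \cite[Section 3]{HHLN}. The Yoneda embedding is used to reach general targets in \cite{AGH}. Our fibrations are collages of profunctors, as studied by Street \cite{Street}, and the enlargements above are essentially Wood's proarrow equipments \cite{Wood}. Lax and oplax morphisms are combined in a different way in the double categories of Grandis and Par\'e \cite{GP}, where each morphism is entirely lax or entirely oplax; see \cite{Ruit} for conjunctions in double $\infty$-categories. The multivariable mates of \cite{CGR} are also different, since they concern adjunctions of several variables.

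\subsection*{Operations with several outputs}
One would like Theorem \ref{thmC} to hold for every structure that can be expressed in a symmetric monoidal $(\infty,2)$-category, that is, for all coloured PROPs. This is false. A finite directed graph $\Gamma$ without directed cycles presents such a structure: its edges are the sorts, its vertices are the operations, and the one relation says that the string diagram $\Gamma$ evaluates to the identity.

\begin{introthm}\label{thmE}
Let $\sigma$ be a signing of the edges of $\Gamma$. The spaces of $\sigma$-mixed morphisms of $\Gamma$-algebras, computed as lax morphisms in an enlargement with enough adjoints, are always independent of the enlargement if and only if reversing the negative edges of $\Gamma$ creates no directed cycle. If it creates one, then no notion of mixed morphism has the three properties of Theorem \ref{thmB}.
\end{introthm}

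The obstruction is a trace. The condition on $\Gamma$ is analogous to the criterion of Eilenberg and Kelly for composing extranatural transformations \cite{EK}. Theorem \ref{thmE} concerns a single relation. It suggests that Theorem \ref{thmC} extends to $\infty$-dioperads, whose string diagrams are unrooted trees, but we do not prove this.

\subsection*{Organisation}
Section \ref{sec:gray} constructs signed Gray tensor products, and Section \ref{sec:cyl} studies the fibrations occurring in Theorem \ref{thmD}. In Section \ref{sec:mates} we prove that theorem as Theorem \ref{thm:unstr} and deduce Theorem \ref{thmB}. Section \ref{sec:doctrine} proves Theorem \ref{thmC} and Proposition \ref{propA}, and Section \ref{sec:props} proves Theorem \ref{thmE}.

\subsection*{Conventions}
We follow the notation of \cite{HHLN}. Thus $\Cat$ and $\Cat_2$ are the $\infty$-categories of $\infty$-categories and $(\infty,2)$-categories, $\iota$ is the core, and boldface indicates $(\infty,2)$-categorical versions. Mapping $\infty$-categories are written $X(x,y)$ or $\Hom(x,y)$. We identify $X\in\Cat_2$ with the complete $2$-fold Segal space $X_{m,k}=\Map([m]([k],\dots,[k]),X)$, which we also regard as a simplicial $\infty$-category in $m$. Gaunt $2$-categories, those whose invertible cells are identities, form a full subcategory of $\Cat_2$ that is an ordinary category. Large targets are treated by enlarging the universe.

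\section{Signed Gray tensor products}\label{sec:gray}

After recalling the facts we need about the Gray tensor product in \S\ref{ss:graybg}, we define its signed version on $\Theta_2$ in \S\ref{ss:grids}. In \S\ref{ss:recog} we give a criterion for recognising it and extend it to all $(\infty,2)$-categories.

\subsection{Background}\label{ss:graybg}
The objects of the dense full subcategory $\Theta_2\subseteq\Cat_2$ are the $2$-categories $\theta=[n](C_1,\dots,C_n)$ with $C_i\in\Delta$. They have objects $0,\dots,n$ and mapping categories $\theta(i,j)=C_{i+1}\times\dots\times C_j$ for $i\le j$.

The Gray tensor product $\boxtimes$ is a biclosed monoidal structure on $\Cat_2$, with
\[\Map(A,\tFun^\lax(B,X))\simeq\Map(A\boxtimes B,X)\simeq\Map(B,\tFun^\opl(A,X))\]
and $(A\boxtimes B)^\op\simeq B^\op\boxtimes A^\op$. Its various constructions agree \cite[Section 1.2]{LR}. We use three results about it.
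\begin{enumerate}[label=(G\arabic*)]
\item On objects of $\Theta_2$ it is the strict Gray tensor product \cite[Corollary 7.11]{Maehara}.
\item $\tFun(B,X)$ is the wide, locally full sub-$2$-category of $\tFun^\lax(B,X)$, and also of $\tFun^\opl(B,X)$, spanned by the transformations whose naturality cells are invertible \cite[Section 2]{AGH}.
\item The natural map $[m]\boxtimes[k]\to[m]([k],\dots,[k])$ is the localisation at the morphisms in the subcategories $\{a\}\boxtimes[k]$ \cite[Lemma 5.1.11]{HHLN}.
\end{enumerate}

\subsection{Signed grids}\label{ss:grids}
A \emph{signing} of $B\in\Cat_2$ is a function $\sigma\colon\pi_0\iota B\to\{+,-\}$. We write $\Theta_2^\pm\subseteq\Cat_2^\pm$ for the categories of signed objects and sign-preserving functors, and put $[m]^+=[m]$ and $[m]^-=[m]^\op$.

\begin{construction}\label{con:grid}
Let $\theta=[n](C_1,\dots,C_n)$ be signed by $\sigma$. The \emph{grid} $\Gr(m,\theta)$ is the following gaunt $2$-category. Its objects are the pairs $(a,i)\in[m]\times[n]$. A morphism $(a,i)\to(a',j)$, where $i\le j$, consists of $c\in\theta(i,j)$ and a sequence
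\[a=a_i,\ a_{i+1},\ \dots,\ a_{j+1}=a'\]
such that there is an arrow $a_l\to a_{l+1}$ in $[m]^{\sigma(l)}$ for $i\le l\le j$. We think of it as a path that crosses from column $l-1$ to column $l$ in row $a_l$. Composition concatenates sequences and omits the common endpoint. Between parallel morphisms there is a unique $2$-morphism $(c,a_\bullet)\To(\tilde c,\tilde a_\bullet)$ if $c\le\tilde c$ and $a_l\ge\tilde a_l$ for all $l$, and none otherwise.

Maps $\mu\colon[m']\to[m]$ and $\nu\colon\theta'\to\theta$ act by applying $\nu$ to $c$, applying $\mu$ to the sequence, and listing each inner term $a_l$ exactly $\nu(l)-\nu(l-1)$ times. The result is again a morphism because $\nu$ preserves signs. This defines a functor $\Gr\colon\Delta\times\Theta_2^\pm\to\Cat_2$.
\end{construction}

\begin{observation}\label{obs:rigid}
The objects of $[m]$ and $\theta$ give \emph{rows} $\theta\to\Gr(m,\theta)$ and \emph{columns} $[m]^{\sigma(i)}\to\Gr(m,\theta)$. These generate all $1$-morphisms, and the mapping categories of a grid are posets. A functor between grids is therefore determined by its restrictions to rows and columns.
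\end{observation}

Let $\Sp(m)$ be the poset of the subsets $\{a\}$ and $\{a-1,a\}$ of $[m]$. For $J\in\Sp(n)$ let $\theta_J\subseteq\theta$ be the full sub-$2$-category on $J$. Then $[m]\simeq\colim_{I\in\Sp(m)}I$ and $\theta\simeq\colim_{J\in\Sp(n)}\theta_J$.

\begin{proposition}\label{prop:cells}
\leavevmode
\begin{enumerate}
\item The map $\colim_{(I,J)\in\Sp(m)\times\Sp(n)}\Gr(I,\theta_J)\to\Gr(m,\theta)$ is an equivalence in $\Cat_2$.
\item The grid $\Gr(1,[1](C))$ is obtained in $\Cat_2$ by gluing its two rows and two columns along their endpoints, and then attaching $[1](C\times[1])$ along $[1](C\times\partial[1])$. Thus a functor from it to $X$ consists of two columns, with endpoints $x,y$ and $x',y'$, functors $h\colon C\to X(x,x')$ and $k\colon C\to X(y,y')$, and a natural transformation of the shape prescribed by \eqref{table}.
\end{enumerate}
\end{proposition}

\begin{proof}
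We may assume $m,n\ge1$. Suppose first that $\theta=[n]$. The generating arrows of the rows and columns form a plane graph without directed cycles. Every vertex lies on a path from the initial vertex of column $0$ to the terminal vertex of column $n$. So this graph is a pasting scheme in the sense of Power \cite{Power}, and its faces have the shapes \eqref{table}.

The free $2$-category on a pasting scheme has posets as mapping categories \cite{Power,HORR}. In our case their order is generated by moving a path across one square, which lowers one inner term $a_l$ by $1$. This is the order of Construction \ref{con:grid}. Indeed, the conditions on a sequence say that it is a monotone map from a zigzag poset to $[m]$. If $a_\bullet>\tilde a_\bullet$, choose $l$ minimal in the zigzag order with $a_l>\tilde a_l$. Then lowering $a_l$ by $1$ preserves monotonicity, and we can continue until we reach $\tilde a_\bullet$.

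The main theorem of \cite{HORR} says that the free $2$-category on a pasting scheme is also free as an $(\infty,2)$-category: it is obtained from its vertices by attaching a $1$-morphism for every edge and then a $2$-morphism for every face. This gives (2) for $C=[0]$. Filtering the colimit in (1) by the dimension of $I\times J$ produces exactly the same attachments, which gives (1) for $\theta=[n]$.

For general $\theta$ we use the model of simplicial categories, enriched in the Joyal model structure. For a simplicial category $Y$ over $[n]$, let $LY$ have the same objects and
\[LY(y,y')=Y(y,y')\times\mathrm N\theta(i,j)\qquad\text{for }y,y'\text{ over }i\le j.\]
Composition $\theta(i,j)\times\theta(j,l)\to\theta(i,l)$ is an isomorphism, so $L$ has a right adjoint, given by exponentiating the mapping objects by $\mathrm N\theta(i,j)$. The functor $L$ preserves weak equivalences. It fixes the generating cofibration $\emptyset\to[0]$, and sends a generating cofibration $[1](K)\to[1](K')$ over $i\le j$ to the cofibration $[1](K\times\mathrm N\theta(i,j))\to[1](K'\times\mathrm N\theta(i,j))$. Hence $L$ preserves homotopy colimits. Since $L\Gr(I,J)=\Gr(I,\theta_J)$ and $L\Gr(m,[n])=\Gr(m,\theta)$, both claims follow from the case already treated.
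\end{proof}

\subsection{A recognition principle}\label{ss:recog}

\begin{lemma}\label{lem:recog}
Let $H\colon\Delta\times\Theta_2^\pm\to\Cat_2$ be a functor with natural equivalences $H(0,\theta)\simeq\theta$ and $H(m,([0],\pm))\simeq[m]^\pm$, so that $H(m,\theta)$ has rows and columns. Suppose that
\begin{enumerate}
\item $H$ satisfies the colimit formula of Proposition \ref{prop:cells}(1), and
\item for each signed $\theta=[1](C)$ there is an equivalence $H(1,\theta)\simeq\Gr(1,\theta)$ that preserves rows and columns up to homotopy.
\end{enumerate}
Then there is a natural equivalence $H\simeq\Gr$ preserving rows and columns. The same holds if all signings are required to have one fixed constant value.
\end{lemma}

\begin{proof}
Call $(m,\theta)$ good if there is an equivalence $H(m,\theta)\simeq\Gr(m,\theta)$ preserving rows and columns up to homotopy. On the full subcategory of good pairs both functors land in the ordinary category of gaunt $2$-categories. Naturality of these equivalences is therefore a property, and it holds by Observation \ref{obs:rigid}. All pairs with $m,n\le1$ are good. Taking colimits gives, for any $(m,\theta)$, an equivalence compatible with the maps from all $(I,\theta_J)$. Rows and columns are generated by their restrictions to the $\theta_J$ and the $I$, so every pair is good.
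\end{proof}

\begin{definition}
For $(B,\sigma)\in\Cat_2^\pm$ the \emph{signed Gray tensor product} is
\[[m]\boxtimes_\sigma B=\colim_{\theta\in(\Theta_2)_{/B}}\Gr(m,\theta),\]
where $\theta$ carries the signing induced by $\sigma$. Its \emph{rows} are the $m+1$ maps from $[0]\boxtimes_\sigma B\simeq B$.
\end{definition}

\begin{corollary}\label{cor:const}
There are natural equivalences $[m]\boxtimes_+B\simeq[m]\boxtimes B$ and $[m]\boxtimes_-B\simeq B\boxtimes[m]^\op$.
\end{corollary}

\begin{proof}
Since $\boxtimes$ preserves colimits in each variable, we may assume $B\in\Theta_2$, and the first condition of Lemma \ref{lem:recog} holds for both right-hand sides. By (G1), the second can be checked for the strict Gray tensor product. In both $[1]\boxtimes[1](C)$ and $[1](C)\boxtimes[1]^\op$ the mapping category between the extreme corners is $C\times[1]$, with its two ends as in the diagonal entries of \eqref{table}.
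\end{proof}

\section{Cylinders}\label{sec:cyl}

We now construct $(\infty,2)$-categories that contain strings of morphisms of both orientations. For the applications to algebras we also need products of a positive and a negative string, so we work with diagrams on
\[Q_m=[m]\times[m]^\op.\]
We unstraighten such diagrams in \S\ref{ss:split}, make the result functorial in \S\ref{ss:funct}, and specialise to a single sign in \S\ref{ss:posneg}.

\subsection{Split diagrams}\label{ss:split}
Put $A=[m]^\op$. A functor $W\to A$ is \emph{exponentiable} if $-\times_AW$ preserves colimits. Cartesian and cocartesian fibrations are exponentiable \cite{AF}, and hence so are their fibre products. By \cite[Section 7]{GHN}, the unstraightenings of $C\colon A^\op\to\Cat$ and $D\colon A\to\Cat$ are naturally given by coends in $\Cat_{/A}$:
\begin{equation}\label{eq:ghn}
\Unct(C)\simeq\int^aC_a\times A_{/a},\qquad\Uncc(D)\simeq\int^aD_a\times A_{a/}.
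\end{equation}
Here $C_a\times\{\id_a\}$ is the fibre over $a$, and the morphisms of each $\{c\}\times A_{/a}$ become cartesian. The dual statements hold for $D$.

\begin{definition}
For $(a,a')\in Q_m$ let $U(a,a')=A_{/a}\times_AA_{a'/}$, the subposet of $A$ on the integers $l$ with $a\le l\le a'$. For $Z\colon Q_m\to\Cat$ put
\[\Un(Z)=\int^{q\in Q_m}Z(q)\times U(q)\ \in\Cat_{/A}.\]
We call $Z$ \emph{split} if it is a colimit, indexed by an $\infty$-groupoid, of functors of the form $C\times D\colon(a,a')\mapsto C_a\times D_{a'}$.
\end{definition}

For $\mu\colon[m']\to[m]$ the inclusions $U(a,a')\subseteq\mu^*U(\mu a,\mu a')$ induce a map $\Un(\mu^*Z)\to\mu^*\Un(Z)$, natural in $Z$.

\begin{lemma}\label{lem:un}
\leavevmode
\begin{enumerate}
\item There is a natural equivalence $\Un(C\times D)\simeq\Unct(C)\times_A\Uncc(D)$.
\item If $Z$ is split, then $\Un(Z)$ is exponentiable and $\Un(\mu^*Z)\to\mu^*\Un(Z)$ is an equivalence for every $\mu$.
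\item For $m=1$ and any $Z$ we have
\[\Un(Z)\simeq Z(1,1)\amalg_{Z(0,1)\times\{1\}}\big(Z(0,1)\times[1]^\op\big)\amalg_{Z(0,1)\times\{0\}}Z(0,0).\]
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), compute the coend first in $a$ and then in $a'$. Both $D_{a'}\times A_{a'/}$ and $\Unct(C)$ are exponentiable over $A$, so \eqref{eq:ghn} applies at each step.

For $Z=C\times D$ the map in (2) is the fibre product of the corresponding maps for $\Unct(C)$ and $\Uncc(D)$. These preserve (co)cartesian morphisms and are fibrewise equivalences, so they are equivalences. This proves (2) for $C\times D$. The general case follows because colimits in $\Cat$ indexed by $\infty$-groupoids are stable under base change.

For (3), the values of $U$ at $(0,1)$, $(0,0)$, $(1,1)$ and $(1,0)$ are $[1]^\op$, $\{0\}$, $\{1\}$ and $\emptyset$. Thus $U$ is obtained by gluing $Q_1(-,(0,0))\times\{0\}$ and $Q_1(-,(1,1))\times\{1\}$ to the two ends of $Q_1(-,(0,1))\times[1]^\op$. The coend preserves this colimit.
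\end{proof}

\begin{definition}
For $X\in\Cat_2$ let $\tP_m(X)=\tFun(X^\op,\tCat_{/[m]^\op})$. This is contravariant in $[m]$ by pullback and in $X$ by restriction. We write $W|_I$ for the pullback of $W\in\tP_m(X)$ to $I\subseteq[m]$, and call $W_a=W|_{\{a\}}$ its \emph{fibres}. The \emph{cylinder} of a diagram $z\colon Q_m\to X$ is
\[\Cyl(z)=\int^qX(-,z(q))\times U(q)\ \in\tP_m(X),\]
so that $\Cyl(z)(t)=\Un(X(t,z))$. We call $z$ \emph{split} if $X(t,z)$ is split for all $t\in X$.
\end{definition}

By the enriched Yoneda lemma \cite{Hinich}, for every $z$ and every $V\in\tP_m(X)$ we have
\begin{equation}\label{eq:hom}
\Hom(\Cyl(z),V)\simeq\int_q\Fun_{/[m]^\op}\big(U(q),V(z(q))\big).
\end{equation}

\begin{lemma}\label{lem:cyl}
Let $z\colon Q_m\to X$ be a diagram and let $V\in\tP_m(X)$.
\begin{enumerate}
\item If $z$ is split, then $\Cyl(\mu^*z)\simeq\mu^*\Cyl(z)$ for all $\mu$. In particular $\Cyl(z)_a$ is represented by $z(a,a)$.
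\item If $z$ is split, then $\Hom(\Cyl(z),V)\simeq\lim_{I\in\Sp(m)^\op}\Hom(\Cyl(z)|_I,V|_I)$.
\item Let $m=1$, and write $y\xleftarrow{v}w\xrightarrow{u}x$ for the span $z(1,1)\leftarrow z(0,1)\to z(0,0)$. Then
\[\Hom(\Cyl(z),V)\simeq V_1(y)\times_{V_1(w)}\Fun_{/[1]^\op}([1]^\op,V(w))\times_{V_0(w)}V_0(x).\]
Its objects are thus triples of $h\in V_0(x)$, $k\in V_1(y)$ and a morphism $v^*k\to u^*h$ in $V(w)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (1) and (3) follow from Lemma \ref{lem:un} and the Yoneda lemma. In (2), every $\Cyl(z)(t)$ is exponentiable, so $\Cyl(z)$ is the colimit of the objects $\Cyl(z)|_I$, regarded as lying over $[m]^\op$.
\end{proof}

\subsection{Functoriality}\label{ss:funct}

\begin{definition}
A \emph{polarisation} of $X\in\Cat_2$ is a class of split diagrams $Q_m\to X$, for varying $m$, that contains the constant diagrams and is closed under equivalence and under restriction along maps in $\Delta$. A functor is \emph{polarised} if it preserves these classes. For a polarised $X$ we let $\tCyl_m(X)\subseteq\tP_m(X)$ be the full sub-$2$-category on the cylinders of the chosen diagrams.
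\end{definition}

A functor $\phi\colon X\to Y$ induces a \emph{canonical map} $\Cyl(z)\to\phi^*\Cyl(\phi z)$, through its action on mapping $\infty$-categories.

\begin{proposition}\label{prop:funct}
The simplicial $(\infty,2)$-category $\tCyl_\bullet(X)$ is covariantly functorial for polarised functors. A functor $\phi$ acts by $\phi_!\Cyl(z)\simeq\Cyl(\phi z)$, and on the mapping $\infty$-categories \eqref{eq:hom} by composition with the canonical map of the target. The Yoneda embedding gives a natural equivalence $X\simeq\tCyl_0(X)$.
\end{proposition}

\begin{proof}
The functor $\phi^*\colon\tP_m(Y)\to\tP_m(X)$ of $(\infty,2)$-categories has a left adjoint $\phi_!$, given by enriched left Kan extension \cite{HeineW}. By \eqref{eq:hom}, the canonical map is its unit at $\Cyl(z)$.

For $T\in\Cat_2$ consider the cartesian fibration, over the $\infty$-category of polarised $(\infty,2)$-categories, that is classified by $X\mapsto\Fun(T,\tP_m(X))$. It is natural in $[m]$ and $T$, and it is also a cocartesian fibration. Take the subcategory whose objects are the functors $W\colon T\to\tCyl_m(X)$ and whose morphisms are the cocartesian ones. This is a left fibration with fibres $\Map(T,\tCyl_m(X))$. Its morphisms are those $W\to\phi^*V$ that are equivalent to a canonical map at each object of $T$.

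These subcategories are clearly preserved by restriction in $T$. They are also preserved by restriction along $\mu$: since $z$ and $\phi z$ are both split, $\mu^*$ carries the canonical map of $z$ to that of $\mu^*z$. Straightening makes $\Map(T,\tCyl_m(X))$ a functor of all three variables, and the Yoneda lemma in $T$ gives the required functor.

The last claim is the naturality of the Yoneda embedding $\mathsf y$; compare \cite[Corollary 5.47]{HeineB}. It can be checked directly as follows. For $\theta\in\Theta_2$, the map $\Map(\theta,X)\to\Map(\theta,\tCyl_0(X))$ sending $\phi$ to $\phi_!\mathsf y_\theta$ is natural in $X$. The canonical maps $\mathsf y_\theta\to\phi^*\mathsf y_X\phi$ identify it with composition by $\mathsf y_X$, so it is an equivalence. Its naturality in $\theta$ can be checked in the homotopy category, because both sides are corepresented by objects of the ordinary category $\Theta_2$. There it holds because canonical maps compose. Density of $\Theta_2$ finishes the proof.
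\end{proof}

\begin{lemma}\label{lem:local}
Let $\phi\colon X\to Y$ be polarised, and suppose that the canonical maps $\Cyl(z)(t)\to\Cyl(\phi z)(\phi t)$ are fully faithful for all chosen diagrams $z$ and all $t$. Then the functor
\[\tCyl_m(X)\longrightarrow\tCyl_m(Y)\times_{Y^{m+1}}X^{m+1}\]
given by $\phi_!$ and the fibres is fully faithful.
\end{lemma}

\begin{proof}
For cylinders $W$ and $V$ we have $\Hom(\phi_!W,\phi_!V)\simeq\Hom(W,\phi^*\phi_!V)$. By assumption $\Hom(W,V)$ is the full subcategory of the maps that land in $V$, and this can be checked on fibres. If $W_a$ and $V_a$ are represented by $x$ and $x'$, the condition at $a$ says that the induced morphism $\phi x\to\phi x'$ lies in the full subcategory $X(x,x')$.
\end{proof}

\subsection{Positive and negative cylinders}\label{ss:posneg}
Composing a functor $x\colon[m]^\pm\to X$ with the projection $Q_m\to[m]^\pm$ gives a split diagram. We call its cylinder $\Cyl^\pm(x)$ \emph{positive} or \emph{negative}, and write $\tCyl^\pm_m(X)$ for the full sub-$2$-categories that these span. By Lemma \ref{lem:un},
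\[\Cyl^+(x)(t)\simeq\Unct(X(t,x)),\qquad\Cyl^-(x)(t)\simeq\Uncc(X(t,x)).\]
Unless stated otherwise, $X$ is polarised by the diagrams of these two kinds. Then every functor is polarised.

\begin{observation}\label{obs:table}
Let $m=1$. For $g\colon x\to y$ the span of Lemma \ref{lem:cyl}(3) has $v=g$ and $u=\id$. For $f\colon y\to x$ it has $v=\id$ and $u=f$. A morphism from $d\in X(w,y')$ to $c\in X(w,x')$ is a $2$-morphism $d\To g'c$ in $\Cyl^+(g')(w)$, and a $2$-morphism $f'd\To c$ in $\Cyl^-(f')(w)$. Hence the mapping $\infty$-categories between positive or negative cylinders are the comma $\infty$-categories of triples
\[(h\colon x\to x',\quad k\colon y\to y',\quad\alpha),\]
where $\alpha$ is a $2$-morphism as in \eqref{table}. The canonical maps preserve (co)cartesian morphisms, so $\phi_!$ acts by applying $\phi$ to these triples.
\end{observation}

\begin{lemma}\label{lem:equiv}
Let $m=1$.
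\begin{enumerate}
\item A morphism $(h,k,\alpha)$ between two cylinders of the same sign is an equivalence if and only if $h$, $k$ and $\alpha$ are invertible.
\item A morphism $(\id,\id,\eta)\colon\Cyl^-(f)\to\Cyl^+(g)$ is an equivalence if and only if $\eta\colon\id\To gf$ is the unit of an adjunction $f\dashv g$.
\end{enumerate}
\end{lemma}

\begin{proof}
An equivalence is invertible on fibres, so we may assume in (1) as well that $h$ and $k$ are identities. It remains to consider, for all $t$, the induced map on the spaces of morphisms from $d\in X(t,y)$ to $c\in X(t,x)$.

In (2), the cocartesian morphism $d\to fd$ is the restriction along $d$ of the cocartesian morphism $\id_y\to f$. It is therefore sent to the morphism given by $\eta d$, and the map in question is
\[\Map(fd,c)\to\Map(d,gc),\qquad\gamma\mapsto g\gamma\circ\eta d.\]
These maps are all equivalences exactly when $\eta$ is a unit. In (1) the same reasoning shows that the map is composition with $\alpha c$ in the positive case, and with $\alpha d$ in the negative case.
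\end{proof}

\begin{proposition}\label{prop:posneg}
\leavevmode
\begin{enumerate}
\item The simplicial $(\infty,2)$-categories $\tCyl^\pm_\bullet(X)$ satisfy the Segal condition.
\item The maps $\Cyl^\pm\colon\Map([m]^\pm,X)\to\iota\tCyl_m^\pm(X)$ are equivalences.
\item A positive cylinder $\Cyl^+(x)$ is also negative if and only if every morphism in the string $x$ has a left adjoint. It is then the negative cylinder of the string of left adjoints. Dually, $\Cyl^-(x)$ is also positive if and only if every morphism in $x$ has a right adjoint.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma \ref{lem:cyl}(2), the functor $\tCyl_m(X)\to\lim_I\tCyl_I(X)$ is fully faithful. Suppose we are given positive cylinders on the edges $\{a-1,a\}$, together with identifications of their fibres. By the Yoneda lemma the identifications come from equivalences in $X$. So the underlying morphisms form a string $x$, and $\Cyl^+(x)$ restricts to the given data. The negative case is the same, which proves (1).

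By (1), it suffices to prove (2) for $m=1$. The map is surjective on components and lies over $\iota X\times\iota X$. On its fibres it induces equivalences of path spaces, by Observation \ref{obs:table} and Lemma \ref{lem:equiv}(1).

For $m=1$, part (3) is Lemma \ref{lem:equiv}(2). The equivalences produced there are the identity on fibres, so the general case follows from the full faithfulness above.
\end{proof}

\section{Mixed transformations and the calculus of partial mates}\label{sec:mates}

In \S\ref{ss:unstr} we identify functors out of signed Gray tensor products with diagrams of cylinders. We use this in \S\ref{ss:change} to prove Theorem \ref{thmB}.

\subsection{Unstraightening}\label{ss:unstr}
For $(B,\sigma)\in\Cat_2^\pm$, call a functor $W\colon B\to\tCyl_m(X)$ \emph{$\sigma$-signed} if $W(b)\in\tCyl_m^{\sigma(b)}(X)$ for all $b$. Let $M(m,B;X)$ be the space of such functors.

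\begin{theorem}\label{thm:unstr}
There is an equivalence
\[\Map([m]\boxtimes_\sigma B,X)\simeq M(m,B;X),\]
natural in $[m]\in\Delta$, $(B,\sigma)\in\Cat_2^\pm$ and $X\in\Cat_2$. It takes rows to fibres.
\end{theorem}

\begin{proof}
Being $\sigma$-signed is a condition on objects. So both sides are the limits of their values on $(\Theta_2)_{/B}$, and it suffices to construct the equivalence for $B=\theta\in\Theta_2^\pm$. By Proposition \ref{prop:posneg}(1) and the full faithfulness used in its proof,
\begin{equation}\label{eq:segal}
M(m,\theta;X)\simeq\lim_{I,J}M(I,\theta_J;X).
\end{equation}

We show that the terms of this limit are corepresentable in $X$. By Proposition \ref{prop:funct}, $M(0,\theta;-)$ is corepresented by $\theta$, naturally in $\theta$. By Proposition \ref{prop:posneg}(2), $M(m,([0],\pm);-)$ is corepresented by $[m]^\pm$, with universal element $\Cyl^\pm(\id)$. This is natural in $[m]$, since maps of posets are determined by their effect on objects.

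Now let $\theta=[1](C)$. A point of $M(1,\theta;X)$ consists of two cylinders of the prescribed signs and a functor from $C$ to their mapping $\infty$-category. By Proposition \ref{prop:posneg}(2) and Observation \ref{obs:table}, these are exactly the data listed in Proposition \ref{prop:cells}(2). The tautological data define a point $W$ of $M(1,\theta;\Gr(1,\theta))$, and the data of $\phi_!W$ are obtained by applying $\phi$ to them. The natural map
\[\Map(\Gr(1,\theta),X)\to M(1,\theta;X),\qquad\phi\mapsto\phi_!W,\]
is therefore an equivalence, and it preserves rows and columns.

It follows from \eqref{eq:segal} that every $M(m,\theta;-)$ is corepresentable. The corepresenting objects form a functor $H\colon\Delta\times\Theta_2^\pm\to\Cat_2$, for which we have just verified the hypotheses of Lemma \ref{lem:recog}. Hence $H\simeq\Gr$.
\end{proof}

Together with Corollary \ref{cor:const} this gives the following, with no assumption on adjoints.

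\begin{corollary}\label{cor:arrow}
There are natural equivalences $\tCyl_m^+(X)\simeq\tFun^\opl([m],X)$ and $\tCyl_m^-(X)\simeq\tFun^\lax([m]^\op,X)$. Both are thus full sub-$2$-categories of $\tCyl_m(X)$.\qed
\end{corollary}

\begin{definition}
Let $\tFun^\sigma(B,X)$ be the bisimplicial space whose $(m,k)$-simplices are those functors
\[[m]\boxtimes_\sigma([k]\times B)\to X\]
whose rows $[k]\times B\to X$ invert the morphisms of each $[k]\times\{b\}$. Here $[k]\times B$ is signed through its projection to $B$. A \emph{$\sigma$-mixed transformation} is a $(1,0)$-simplex, that is, a functor $[1]\boxtimes_\sigma B\to X$.
\end{definition}

\begin{observation}\label{obs:model}
Let $\mathcal F_m\subseteq\Fun(B,\tCyl_m(X))$ be the wide subcategory of the natural transformations that are invertible on all fibres. By Theorem \ref{thm:unstr}, $\tFun^\sigma(B,X)_{m,\bullet}$ is the full subcategory $\mathcal F_m^\sigma\subseteq\mathcal F_m$ of the $\sigma$-signed functors. The $\infty$-category $\mathcal F_0^\sigma$ is the space $\Map(B,X)$, and $\mathcal F^\sigma_\bullet$ satisfies the Segal condition for the same reason as \eqref{eq:segal}. Thus $\tFun^\sigma(B,X)$ is a $2$-fold Segal space, complete in the second variable. Completeness in the first variable is shown below.
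\end{observation}

\subsection{Changing signs}\label{ss:change}

\begin{proof}[Proof of Theorem \ref{thmB}]
(1) By Corollary \ref{cor:arrow} and associativity of $\boxtimes$,
\[\Map\big([k],\tFun^\lax(B,\tCyl_m^+(X))\big)\simeq\Map([m]\boxtimes[k]\boxtimes B,X)\simeq\Map\big([m]\boxtimes[k],\tFun^\lax(B,X)\big).\]
By (G3), $\tFun^\lax(B,X)_{m,k}$ is the subspace of the strings of lax transformations that become invertible on each fibre. A $2$-morphism of $\tCyl_m(X)$ is invertible as soon as it is so on fibres. These lax transformations therefore have invertible naturality cells, and by (G2) the subspace is $\Map([k],\mathcal F_m^+)$.

In the negative case we use instead
\[\Map\big([k],\tFun^\opl(B,\tCyl_m^-(X))\big)\simeq\Map\big([k]\boxtimes[m]^\op,\tFun^\opl(B,X)\big).\]
By (G3), the relevant localisation of $[k]\boxtimes[m]^\op\simeq([m]\boxtimes[k]^\op)^\op$ is $[m]([k],\dots,[k])^{\coop}$, and the same argument applies.

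(2) Both $\mathcal F_m^\sigma$ and $\mathcal F_m^\tau$ are full subcategories of $\mathcal F_m$. An object $W$ of the first lies in the second if and only if $W(b)$ is both positive and negative whenever $\sigma(b)\ne\tau(b)$. By Proposition \ref{prop:posneg}(3), this is the condition that defines $\tFun^{\sigma|\tau}(B,X)$. By symmetry,
\[\tFun^{\sigma|\tau}(B,X)\simeq\mathcal F_\bullet^\sigma\cap\mathcal F_\bullet^\tau\simeq\tFun^{\tau|\sigma}(B,X).\]
This is natural in $B$ and $X$, and it acts on objects and components as claimed.

To find its effect on cells, consider the morphism $W(\beta)\colon W(b)\to W(b')$ for $m=1$. Changing the sign of $b$ from $+$ to $-$ precomposes it with the equivalence $(\id,\id,\eta)$ of Lemma \ref{lem:equiv}(2). That equivalence sends the cocartesian morphism $\id\to f$ to $\eta$ followed by the cartesian morphism $gf\to f$. So the morphism $\alpha\colon kg\to h$ of Lemma \ref{lem:cyl}(3) is replaced by $\alpha f\circ k\eta\colon k\to hf$. Changing the sign of $b'$ from $+$ to $-$ replaces a $2$-morphism $d\To g'c$ by its adjoint $f'd\To c$, by the proof of the same lemma. These are the two partial mates, and performing both gives the usual mate.

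We can now prove completeness. An invertible morphism of $\mathcal F^\sigma_\bullet$ or $\mathcal F^+_\bullet$ has invertible components by Proposition \ref{prop:posneg}(2). It therefore lies, together with its inverse, in $\mathcal F^\sigma_\bullet\cap\mathcal F^+_\bullet$. So the two Segal objects have the same objects and the same invertible morphisms, and $\mathcal F^+_\bullet$ is complete by (1).

(3) The unstraightening of a pointwise fully faithful natural transformation is fully faithful. So Lemma \ref{lem:local} applies to a locally fully faithful $\phi\colon X\to Y$. The mapping $\infty$-category from $F$ to $G$ consists of the $\sigma$-signed lifts of $(F,G)\colon B\to X^2$ to $\tCyl_1(X)$. It therefore embeds fully faithfully into the one from $\phi F$ to $\phi G$, and its essential image is detected at the objects of $B$. By Proposition \ref{prop:posneg}(2), the condition at $b$ is that the component at $b$ comes from $X$.
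\end{proof}

\begin{corollary}\label{cor:indep}
Let $\phi\colon X\to Y$ be locally fully faithful, and suppose that $\phi(f)$ has a right adjoint for every morphism $f$ of $X$. Then the $\infty$-category of $\sigma$-mixed transformations from $F$ to $G$ is equivalent to that of the lax transformations $\phi F\To\phi G$ whose components come from $X$ at positive objects and are right adjoint to morphisms from $X$ at negative objects. In particular the latter does not depend on $\phi$.
\end{corollary}

\begin{proof}
Apply Theorem \ref{thmB}(3), and then parts (2) and (1) in $Y$ with $\tau=+$.
\end{proof}

\begin{remark}\label{rmk:forced}
Such a functor $\phi$ always exists. Let $Y$ be the $(\infty,2)$-category of functors from $X^\op$ to large $\infty$-categories and lax transformations, and let $\phi(x)(t)$ be the free cocompletion of $X(t,x)$. This is locally fully faithful by the Yoneda lemma and (G2). Moreover, a natural transformation whose components have right adjoints has a right adjoint among lax transformations \cite[Theorem B]{AGH}. The proof of Corollary \ref{cor:indep} uses only the three properties in Theorem \ref{thmB}, so these determine the $\infty$-categories of mixed transformations.
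\end{remark}

\section{Doctrinal adjunction}\label{sec:doctrine}

Algebras over monads and over operads can both be described as sections. We set up a common framework for them in \S\ref{ss:doctrines} and prove Theorem \ref{thmC} in \S\ref{ss:mixedmor}. This does not reduce directly to Theorem \ref{thmB}, since an object of the base may involve sorts of both signs. In \S\ref{ss:monoidal} we specialise to monoidal $\infty$-categories.

\subsection{Doctrines}\label{ss:doctrines}
Let $p\colon E\to B$ be a functor from an $(\infty,2)$-category to an $\infty$-category, and write $E_\beta(t,x)$ for the fibre of $E(t,x)$ over $\beta\colon b\to b'$. A morphism $t\to\beta_!t$ over $\beta$ is \emph{locally cocartesian} if it induces equivalences $E_{b'}(\beta_!t,x)\simeq E_\beta(t,x)$ for all $x\in E_{b'}$.

\begin{definition}
Let $S$ be a set. An \emph{$S$-sorted doctrine} consists of
\begin{enumerate}
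\item a functor $p\colon E\to B$ as above that has all locally cocartesian lifts,
\item a decomposition $E_b\simeq\prod_{s\in S}E_{b,s}$ of each fibre, and
\item a class of \emph{inert} morphisms in $B$, containing the equivalences, such that for inert $\beta$ the functor $\beta_!$ is equivalent to a product of functors $E_{b,s}\to E_{b',s}$.
\end{enumerate}
An \emph{algebra} is a section of $p$ that takes inert morphisms to locally cocartesian ones. Inside the fibre of $\tFun^\lax(B,E)\to\tFun^\lax(B,B)$ over the identity, let $\tAlg^\lax(E)$ be the locally full sub-$2$-category of the algebras and of the transformations whose cells at inert morphisms are invertible. Define $\tAlg^\opl(E)$ in the same way.

A \emph{local embedding} $E\to E'$ of $S$-sorted doctrines, with the same base and inert morphisms, is a functor over $B$ that preserves locally cocartesian morphisms and is given on each fibre by a product of locally fully faithful functors $E_{b,s}\to E'_{b,s}$.
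\end{definition}

The functors $\beta_!$ for non-inert $\beta$ may mix the sorts arbitrarily.

\begin{example}\label{ex:operad}
Let $\OO\to\mathrm{Fin}_*$ be an $\infty$-operad, and let $X$ be a symmetric monoidal $(\infty,2)$-category, given by a commutative monoid $\mathrm{Fin}_*\to\Cat_2$. Let $E\to\OO$ be the cocartesian unstraightening of its restriction to $\OO$. The fibre over $(c_1,\dots,c_n)$ is $X^n$, and we group its factors according to the equivalence classes of the colours $c_i$. With the usual inert morphisms this is a doctrine, whose algebras are the $\OO$-algebras in $X$. A locally fully faithful symmetric monoidal functor induces a local embedding.
\end{example}

\begin{example}\label{ex:monad}
Let $T$ be a monad on $X=\prod_sX_s$, that is, an algebra in the monoidal $\infty$-category $\mathcal E=\Fun(X,X)$. The action of $\mathcal E$ on $X$ gives a map of bar constructions $\mathcal E^\bullet\times X\to\mathcal E^\bullet$. Unstraighten it over $\Delta^\op$, and pull it back along the section that encodes $T$. We obtain $E\to\Delta^\op$ with all fibres $X$, and with
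\[E_\beta(t,x)\simeq X(T^{\,n-\beta(n')}t,x)\qquad\text{for }\beta\colon[n']\to[n]\text{ in }\Delta.\]
Call $\beta$ inert if it is the inclusion of a final segment. This is a doctrine, and its algebras are the $T$-algebras in the simplicial description of left modules \cite[Section 4.2.2]{HA}.
\end{example}

\subsection{Mixed morphisms}\label{ss:mixedmor}
Fix a doctrine $p\colon E\to B$. For $\sigma\colon S\to\{+,-\}$, a \emph{$\sigma$-diagram} over $b$ is a functor $z\colon Q_m\to E_b$ whose coordinates $z_s$ factor through the projections $Q_m\to[m]^{\sigma(s)}$. For $t\in E$, the functor $E(t,z)$ is the colimit, over the $\infty$-groupoid of all $\beta\colon p(t)\to b$, of the functors
\begin{equation}\label{eq:product}
E_\beta(t,z)\simeq\prod_{\sigma(s)=+}E_{b,s}\big((\beta_!t)_s,z_s\big)\times\prod_{\sigma(s)=-}E_{b,s}\big((\beta_!t)_s,z_s\big).
\end{equation}
Hence $z$ is split, both in $E_b$ and in $E$.

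We polarise $E$ and $E_b$ by the $\sigma$-diagrams for all $\sigma$. We write $\tCyl_m(E/B)$ for the resulting cylinders in $E$, and $\tCyl_m^\sigma(E/B)$ for those of $\sigma$-diagrams. We polarise $B$ by the constant diagrams. Its cylinders are the objects $B(-,b)\times[m]^\op$, and since the mapping objects of $B$ are spaces, they form the constant simplicial object $B$. Proposition \ref{prop:funct} thus gives a simplicial map
\[p_!\colon\tCyl_\bullet(E/B)\longrightarrow B.\]

\begin{lemma}\label{lem:doctrine}
\leavevmode
\begin{enumerate}
\item The fibre of $p_!$ over $b$ is $\prod_s\tCyl_m(E_{b,s})$, and that of $\tCyl_m^\sigma(E/B)$ is $\prod_s\tCyl_m^{\sigma(s)}(E_{b,s})$.
\item For a $\sigma$-diagram $z$ over $b$ and an inert $\beta\colon b\to b'$, the morphism $\Cyl(z)\to\Cyl(\beta_!z)$ lies in $\tCyl_m^\sigma(E/B)$ and is locally $p_!$-cocartesian. These morphisms are preserved by the simplicial operators.
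\item $\tCyl^\sigma_\bullet(E/B)$ satisfies the Segal condition. A morphism over an inert morphism is locally $p_!$-cocartesian if and only if its restrictions to all $I\in\Sp(m)$ are.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $z$ and $z'$ be chosen diagrams over $b$ and $b'$. For $t\in E_b$, the $\infty$-category $\Cyl(z')(t)$ lies over the space $\Map(b,b')$, with fibre $\Un(E_{b'}(\beta_!t,z'))$ over $\beta$. By \eqref{eq:hom}, the morphisms over an arbitrary $\beta$ are therefore given by
\begin{equation}\label{eq:beta}
\Hom_\beta(\Cyl(z),\Cyl(z'))\simeq\Hom_{\tP_m(E_{b'})}(\Cyl(\beta_!z),\Cyl(z')).
\end{equation}
If $\beta$ is inert and $z$ is a $\sigma$-diagram, then so is $\beta_!z$. Together with Lemma \ref{lem:cyl}(1) this proves (2).

Taking $\beta=\id$ shows that $\tCyl_m(E_b)$ embeds fully faithfully into the fibre over $b$. The embedding is essentially surjective because equivalences are inert. By Lemma \ref{lem:un}(1), and since unstraightening preserves products, $\Un(E_b(t,z))$ is the product over $[m]^\op$ of the $\Un(E_{b,s}(t_s,z_s))$. So \eqref{eq:hom} shows that $\tCyl_m(E_b)\to\prod_s\tCyl_m(E_{b,s})$ is fully faithful. It is essentially surjective by definition, and (1) follows.

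In (3) the Segal map is fully faithful by Lemma \ref{lem:cyl}(2). It is essentially surjective on each fibre by (1) and Proposition \ref{prop:posneg}(1). Finally, $\Cyl(z)\to V$ is locally cocartesian if and only if the induced map $\Cyl(\beta_!z)\to V$ is invertible. By (2) and the Segal condition this can be checked on the subsets $I$.
\end{proof}

\begin{definition}
Let $\mathcal A_m$ be the $\infty$-category whose objects are the sections of $p_!\colon\tCyl_m(E/B)\to B$ taking inert morphisms to locally cocartesian ones, and whose morphisms are the maps of sections that are invertible on the fibres over all $a\in[m]$. We define $\tAlg^\sigma(E)_m\subseteq\mathcal A_m$ to be the full subcategory of the sections with values in $\tCyl_m^\sigma(E/B)$.
\end{definition}

By Lemma \ref{lem:doctrine} this is a Segal object in $\Cat$, whose term in degree $0$ is the space of algebras. A morphism from $F$ to $G$ has a \emph{component of sort $s$} at each $b$. It points from $F(b)_s$ to $G(b)_s$ if $\sigma(s)=+$, and in the opposite direction otherwise.

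\begin{theorem}\label{thm:doctrine}
For every doctrine $E$ and every $\sigma\colon S\to\{+,-\}$, $\tAlg^\sigma(E)$ is an $(\infty,2)$-category. Moreover:
\begin{enumerate}
\item $\tAlg^+(E)\simeq\tAlg^\lax(E)$ and $\tAlg^-(E)\simeq\tAlg^\opl(E)^{\coop}$.
\item For all $\sigma$ and $\tau$ there is an equivalence $\tAlg^{\sigma|\tau}(E)\simeq\tAlg^{\tau|\sigma}(E)$. It is the identity on objects, passes to adjoints in the sorts where $\sigma$ and $\tau$ differ, and keeps the other components.
\item A local embedding $E\to E'$ induces a locally fully faithful functor $\tAlg^\sigma(E)\to\tAlg^\sigma(E')$. On each mapping $\infty$-category its essential image consists of the morphisms whose components come from $E$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Polarise $E$ and $B$ for the moment as in \S\ref{ss:posneg}. Then $\tCyl_m^\pm(E/B)$ is the full sub-$2$-category of $\tCyl_m^\pm(E)$ on the strings that lie in a fibre. In other words, it is the pullback of $\tCyl_m^\pm(E)\to\tCyl_m^\pm(B)$ along the fully faithful degeneracy $B\to\tCyl_m^\pm(B)$. Its sections, with the maps that are invertible on fibres, therefore make up the fibre of $\tFun^\pm(B,E)\to\tFun^\pm(B,B)$ over the identity. By Lemmas \ref{lem:doctrine}(2) and \ref{lem:equiv}(1), a morphism $(h,k,\alpha)$ over an inert morphism is locally cocartesian if and only if $h$ and $k$ are locally cocartesian and $\alpha$ is invertible. Now apply Theorem \ref{thmB}(1).

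(2) By Lemma \ref{lem:doctrine}(1) and Proposition \ref{prop:posneg}(3), both sides are the intersection of $\tAlg^\sigma(E)_\bullet$ and $\tAlg^\tau(E)_\bullet$ in $\mathcal A_\bullet$. Completeness follows from (1) and (2) as in the proof of Theorem \ref{thmB}.

(3) A local embedding is polarised, and it acts on \eqref{eq:product} by a product of fully faithful functors. By Lemma \ref{lem:un}(1), the hypothesis of Lemma \ref{lem:local} holds. As in Theorem \ref{thmB}(3), this proves the claim for all sections of $\tCyl_1^\sigma(E/B)$ lying over two given algebras. It remains to compare the conditions at an inert morphism $\beta$. They ask that the map $\Cyl(\beta_!z)\to V$ of Lemma \ref{lem:doctrine}, respectively its image, be invertible. This map is invertible on fibres, so the two conditions agree by Lemma \ref{lem:local}.
\end{proof}

Applied to Examples \ref{ex:operad} and \ref{ex:monad}, this proves Theorem \ref{thmC}. In both cases the condition at inert morphisms makes every component a product of components at colours, respectively equal to a component at $[0]$. It therefore suffices to check the conditions on components there.

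\begin{example}
Let $T$ be a monad on $X_+\times X_-$, with the indicated signs, and let $h\colon Tx\to x$ and $k\colon Ty\to y$ be algebras. A mixed morphism has components $g\colon x_+\to y_+$ and $f\colon y_-\to x_-$. The associated span is
\[y\xleftarrow{(g,1)}(x_+,y_-)\xrightarrow{(1,f)}x.\]
By \eqref{eq:beta} and Lemma \ref{lem:cyl}(3), its structure cells are
\[k_+\circ T(g,1)\To g\circ h_+\circ T(1,f),\qquad f\circ k_-\circ T(g,1)\To h_-\circ T(1,f).\]
The same formulas hold for the operations of an operad. For the operad of left modules they give the lax monoidal structure and the projection maps of the introduction.
\end{example}

\subsection{Mixed monoidal functors}\label{ss:monoidal}
Let $E\to\OO$ be the doctrine of Example \ref{ex:operad} for $\tCat$ with its cartesian product, and put $\Mon^\sigma=\tAlg^\sigma(E)$.

\begin{proposition}\label{prop:monoid}
Naturally in $[m]$, the $\infty$-category $(\Mon^\sigma)_m$ is equivalent to that of the $\OO$-monoids in $\Cat_{/[m]^\op}$ that are cartesian fibrations at positive colours and cocartesian fibrations at negative colours, with the fibrewise equivalences as morphisms.
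\end{proposition}

\begin{proof}
Let $\mathcal Q$ be the underlying $\infty$-category of $\tCyl_m^\sigma(E/\OO)$. Apply the proof of Lemma \ref{lem:doctrine} to the entries of a tuple in place of the sorts. It shows that the fibres of $\mathcal Q\to\OO$ are products over the entries, and that the mapping spaces \eqref{eq:beta} are products over the entries of the target. Thus $\mathcal Q$ is an $\infty$-operad over $\OO$, and the objects of $(\Mon^\sigma)_m$ are its operadic sections.

Let $\pi\colon E\to\tCat$ take a tuple to its product, and polarise $\tCat$ by all split diagrams. Applying $\pi_!$ and evaluating at $[0]$ gives a functor $\mathcal Q\to\Cat_{/[m]^\op}$, $\Cyl(z)\mapsto\Un(\pi z)$, natural in $[m]$. By Lemma \ref{lem:un}(1) it is a $\mathcal Q$-monoid. Monoids are the same as algebras for the cartesian structure \cite[Proposition 2.4.2.5]{HA}, so we obtain a map of $\infty$-operads
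\[\mathcal Q\longrightarrow(\Cat_{/[m]^\op})^\times\times_{\mathrm{Fin}_*}\OO.\]
Its essential image is as claimed. For full faithfulness we consider multimorphisms to the cylinder of a diagram $z'$ over a colour. Since $\Un(\pi z)$ is exponentiable we may assume $m\le1$, and the case $m=0$ is clear. For $m=1$, Lemma \ref{lem:un}(3) describes the functors $\Un(\pi z)\to\Un(z')$ over $[1]^\op$ by the same triples that describe \eqref{eq:beta} in Lemma \ref{lem:cyl}(3).
\end{proof}

\begin{proof}[Proof of Proposition \ref{propA}]
By Theorem \ref{thm:doctrine} it only remains to compare the constant signings with the definitions of \cite[Section 3.4]{HHLN}. By \cite[Corollary 2.3.4]{HHLN}, the $(m,k)$-simplices of their $\mathbf{Cocart}^\lax(\OO)$ are the functors $\OO\times[k]\to\Cat_{/[m]^\op}$ that have cartesian fibrations as values and send the morphisms of $[k]$ to fibrewise equivalences. By \cite[Proposition 2.3.11]{HHLN}, such a simplex lies in $\Mon^\lax$ if and only if its fibres are $\OO$-monoids and inert morphisms act by functors preserving cartesian morphisms. This says exactly that the Segal maps are equivalences over $[m]^\op$. So Proposition \ref{prop:monoid} gives $\Mon^\lax\simeq\Mon^+$. The same two results, with the roles of the two variables exchanged, give $(\Mon^\opl)^{\coop}\simeq\Mon^-$.
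\end{proof}

\section{Operations with several outputs}\label{sec:props}

The splitting \eqref{eq:product} relied on the fact that a morphism into a tuple is a tuple of morphisms. Morphisms into a tensor product have no such description. In this final section we show that the calculus of partial mates can then fail, and determine for which string diagrams it does.

\subsection{The acyclicity criterion}
Let $\Gamma$ be a finite directed graph without directed cycles, and let $X$ be a symmetric monoidal $(\infty,2)$-category. Given objects $x_e$ for the edges, and morphisms
\[h_v\colon\bigotimes_{e\in\mathrm{in}(v)}x_e\to\bigotimes_{e\in\mathrm{out}(v)}x_e\]
for the vertices, the string diagram $\Gamma$ evaluates to an endomorphism $h_\Gamma$ of the unit.

\begin{definition}
A \emph{$\Gamma$-algebra} consists of such data $(x_e,h_v)$ and an equivalence $h_\Gamma\simeq\id$. Let $(y_e,k_v)$ be a second $\Gamma$-algebra. A \emph{lax structure} on a family $g_e\colon x_e\to y_e$ consists of $2$-morphisms
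\[\alpha_v\colon k_v\circ\bigotimes_{e\in\mathrm{in}(v)}g_e\To\bigotimes_{e\in\mathrm{out}(v)}g_e\circ h_v,\]
together with an identification of their pasting $\alpha_\Gamma\colon k_\Gamma\To h_\Gamma$ with the equivalence $k_\Gamma\simeq\id\simeq h_\Gamma$.
\end{definition}

Fix a signing $\sigma$ of the edges, and let $\Gamma^\sigma$ be obtained by reversing the negative ones. A \emph{mixed family} in $X$ consists of two $\Gamma$-algebras, morphisms $g_e\colon x_e\to y_e$ for the positive edges, and morphisms $f_e\colon y_e\to x_e$ for the negative edges. An \emph{enlargement} for it is a locally fully faithful symmetric monoidal functor $\phi\colon X\to Y$ such that each $\phi(f_e)$ has a right adjoint $g_e$. Let $L(\phi)$ be the space of lax structures on the resulting family $(g_e)$ in $Y$.

\begin{theorem}\label{thm:acyclic}
\leavevmode
\begin{enumerate}
\item If $\Gamma^\sigma$ has no directed cycle, then for every mixed family the space $L(\phi)$ is, up to equivalence, independent of the enlargement $\phi$.
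\item If $\Gamma^\sigma$ has a directed cycle, then there is a mixed family with two enlargements such that $L(\phi_0)$ is empty and $L(\phi_1)$ is not.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Passing to adjoints on the negative edges identifies the space of choices for $\alpha_v$ with the space of $2$-morphisms
\[\bar\alpha_v\colon\bigotimes_{e\in\mathrm{out}^-(v)}f_e\circ k_v\circ\bigotimes_{e\in\mathrm{in}^+(v)}g_e\ \To\bigotimes_{e\in\mathrm{out}^+(v)}g_e\circ h_v\circ\bigotimes_{e\in\mathrm{in}^-(v)}f_e.\]
Here the superscripts select the edges of one sign, and identities are understood on the other edges. Since $\phi$ is locally fully faithful, this space can be computed in $X$. It suffices to show that the map $(\bar\alpha_v)\mapsto\alpha_\Gamma$ is homotopic to a map defined in $X$, because $L(\phi)$ is its fibre over a point that comes from $X$.

Number the vertices $v_1,\dots,v_r$ so that the edges of $\Gamma^\sigma$ increase the index. Let $D_i$ be the string diagram on $\Gamma$ that has $h_v$ at the first $i$ vertices and $k_v$ at the others. An edge of $\Gamma$ leaving the first $i$ vertices is positive, and we label it by $g_e$. An edge entering them is negative, and we label it by $f_e$. Then $\bar\alpha_{v_i}$ defines a $2$-morphism $D_{i-1}\To D_i$ in $X$. We claim that the composite $k_\Gamma=D_0\To D_r=h_\Gamma$ maps to $\alpha_\Gamma$.

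In $Y$, the cell $\bar\alpha_v$ consists of the units $\eta_e$ on the negative inputs of $v$, followed by $\alpha_v$, followed by the counits $\epsilon_e$ on the negative outputs. The composite thus becomes a sequence of moves, each of which creates or removes labels on edges. By the interchange law two consecutive moves commute, naturally in the $\alpha_v$, unless the second removes a label created by the first. For an edge $e\colon v\to w$ of $\Gamma$, these dependencies are
\[\alpha_v<\alpha_w\quad\text{if $e$ is positive},\qquad\eta_e<\alpha_w,\quad\eta_e<\epsilon_e,\quad\alpha_v<\epsilon_e\quad\text{if $e$ is negative}.\]
Any two linear extensions of a finite poset are related by transpositions of adjacent incomparable elements, so we may use any order respecting these dependencies. Perform the $\alpha_v$ in an order compatible with $\Gamma$. Directly after $\alpha_v$, perform $\eta_e$ and then $\epsilon_e$ for each negative output $e$ of $v$. Each such pair acts as $g_e\To g_ef_eg_e\To g_e$, and cancels by a triangle identity. What remains is $\alpha_\Gamma$.

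(2) For $t\in\mathbb Q$ let $\mathcal D_t$ be the oriented Brauer category, the free $\mathbb Q$-linear symmetric monoidal category on a dualisable object $V$ of dimension $t$ \cite[Section 10]{Deligne}. Its morphisms are linear combinations of oriented matchings, and a closed loop evaluates to $t$. The full monoidal subcategory $\mathcal C$ on the powers $V^{\otimes n}$ has $\mathrm{End}(V^{\otimes n})=\mathbb Q[\Sigma_n]$ and only zero maps between distinct powers. It is therefore independent of $t$. Delooping gives locally fully faithful symmetric monoidal functors
\[\phi_t\colon X=\mathbf B\mathcal C\longrightarrow\mathbf B\mathcal D_t,\]
and every morphism of the target has a right adjoint.

Choose a simple directed cycle in $\Gamma^\sigma$. Let both algebras be trivial, so that all $h_v$ and $k_v$ are identities. Let $g_e$, respectively $f_e$, be $V$ on the edges of the cycle and the unit object of $\mathcal C$ elsewhere. In $\mathbf B\mathcal D_t$ we then have $g_e=V^\vee$ on the negative edges of the cycle.

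Because the algebras are trivial, the $\alpha_v$ are morphisms $\bigotimes_{\mathrm{in}(v)}g_e\to\bigotimes_{\mathrm{out}(v)}g_e$ in $\mathcal D_t$, and $\alpha_\Gamma$ is the value of the resulting string diagram; compare \cite[Section 7]{JFS}. Off the cycle, $\alpha_v$ is a scalar $\lambda_v$. On the cycle it is $\lambda_v$ times a single strand, that is, an identity, an evaluation or a coevaluation. These strands join to one closed loop, so
\[\alpha_\Gamma=t\cdot\prod_v\lambda_v.\]
The equation $\alpha_\Gamma=1$ has a solution for $t=1$ and none for $t=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmE}]
The first assertion is Theorem \ref{thm:acyclic}. Suppose that a notion of mixed morphism of $\Gamma$-algebras has the three properties of Theorem \ref{thmB}, the third for symmetric monoidal functors. As in Corollary \ref{cor:indep}, for any enlargement $\phi$, a mixed family then underlies a mixed morphism if and only if $L(\phi)$ is non-empty. If $\Gamma^\sigma$ has a directed cycle, this contradicts Theorem \ref{thm:acyclic}(2).
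\end{proof}

\begin{example}
The smallest obstruction has two vertices, joined by one positive and one negative edge. Its algebras are factorisations $\mathbf 1\to x_+\otimes x_-\to\mathbf 1$ of the identity. If the underlying undirected graph of $\Gamma$ is a forest, there is no obstruction for any signing.
\end{example}

\end{document}
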